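\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Prescribed Gauss curvature]{Closed Convex Hypersurfaces of Prescribed Gauss Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Minkowski problem, in the sense of Alexandrov, in every closed four-manifold with nonnegative sectional curvature and finite fundamental group, and in generic positively curved manifolds of higher dimension with nonzero Euler characteristic. In $S^2\times S^2$ the problem need not have a smooth solution.
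\end{abstract}

\maketitle

\section{Introduction}

A smooth immersed hypersurface $\Sigma$ in a Riemannian manifold $(M^{n+1},g)$ is called \emph{strictly convex} if its shape operator $A=\nabla\nu$ is positive definite for one choice of the unit normal $\nu$. Given a positive function $f$ on $M$, the \emph{Minkowski problem in $M$} asks for a closed strictly convex hypersurface whose Gauss--Kronecker curvature satisfies
\begin{equation}\label{eq:main}
\det A=f \quad\text{on }\Sigma .
\end{equation}
The question has been approached by barrier methods \cite{Ol,Ge}, by min-max arguments for the Gauss curvature flow \cite{GLW}, and by degree theory \cite{RS}. For $n=1$ it concerns closed curves of prescribed geodesic curvature, which are counted by a degree in \cite{Sch}. For $n\ge2$ and a general metric, \eqref{eq:main} has no known variational structure, and Theorem \ref{thm:example} below shows that smooth solutions may fail to exist.

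We therefore work with convex bodies. An \emph{immersed convex body} is a compact connected topological $(n+1)$-manifold $\Omega$ with boundary $\Sigma$, together with a map $\iota:\Omega\to M$ that takes a neighborhood of each point homeomorphically onto a convex subset of $M$. The boundary carries an area measure $dA$ and a Gauss curvature measure $\mu$, defined in Section \ref{s:prelim}. On smooth parts $\mu=\det A\,dA$. We say that $\Sigma$ solves \eqref{eq:main} \emph{in the sense of Alexandrov} if $\mu=(f\circ\iota)\,dA$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be closed and connected, with $n\ge 2$, nonnegative sectional curvature and $\chi(M)\ne0$. Assume that
\begin{equation}\label{eq:H}
\begin{gathered}
M\text{ contains no totally geodesic submanifold, complete or not,}\\
\text{of a dimension $d$ with }2\le d\le n/2 .
\end{gathered}
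\end{equation}
Then for every smooth $f>0$ there is an immersed convex body, homeomorphic to a ball, whose boundary solves \eqref{eq:main} in the sense of Alexandrov. Outside a closed set of area zero the boundary is smooth and strictly convex.
\end{theorem}

The closest earlier results known to us are these.
\begin{itemize}
\item[(i)] Solutions exist between suitable inner and outer barriers \cite{Ol,Ge}. This is a restriction on $f$.
\item[(ii)] On the round sphere there are two smooth solutions for every positive $f$, by Guang, Li and Wang \cite{GLW}.
\item[(iii)] If $M$ is $1/4$-pinched and pointwise $1/2$-pinched, the algebraic number of smooth solutions is $-\chi(M)$, by Rosenberg and Smith \cite{RS}.
\end{itemize}
The manifolds in (ii) and (iii) are covered by spheres. Theorem \ref{thm:main} needs no barriers, symmetry or pinching. Condition \eqref{eq:H} is empty in dimension four and generic in higher dimensions, which gives

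\begin{corollary}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds
\begin{itemize}
\item[(a)] for every closed four-manifold with nonnegative sectional curvature and finite fundamental group, in particular for every positively curved one;
\item[(b)] for a $C^2$-open and dense set of positively curved metrics on any closed manifold of dimension at least four with $\chi\neq0$.
\end{itemize}
\end{corollary}

Part (a) covers all nonnegatively curved metrics on $S^4$, $\mathbb{CP}^2$ and $S^2\times S^2$. The singular set cannot be dispensed with, even for a symmetric space and constant $f$.

\begin{theorem}\label{thm:example}
Let $0<c\le10^{-4}$. The product $S^2\times S^2$ of two unit spheres contains no smooth closed strictly convex immersed hypersurface with $\det A\equiv c$.
\end{theorem}

Thus, for nonnegatively curved four-manifolds with finite fundamental group, the Minkowski problem is always solvable in the sense of Alexandrov and not always solvable classically. We do not decide whether \eqref{eq:H} is needed in higher dimensions, or whether strictly positive curvature guarantees a smooth solution.

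On the way we solve the corresponding Christoffel problem. Here neither \eqref{eq:H} nor singularities appear.

\begin{theorem}\label{thm:christoffel}
Let $M^{n+1}$, $n\ge2$, be closed and connected, with nonnegative sectional curvature and $\chi(M)\ne0$. Every smooth positive function on $M$ is the sum of the principal radii of curvature of a smooth strictly convex immersed sphere.
\end{theorem}

The proofs are arranged as follows. Section \ref{s:prelim} collects facts about convex sets. In Section \ref{s:degree} we replace \eqref{eq:main} by
\[
(\det A)^{-1/n}+\eps\tr A^{-1}=f^{-1/n}.
\]
The added term is the reciprocal of the harmonic mean curvature, whose good behavior in curved backgrounds is known from the work of Andrews \cite{An}. It yields curvature bounds without pinching, so the degree of \cite{RS} is defined, and we find the value $-\chi(M)$.

These bounds degenerate as $\eps\to0$, and Section \ref{s:apriori} replaces them by bounds on the size of the enclosed bodies. The main step is to exclude collapse. A limit of dimension at most one would have a tip, where the curvature is too large. Near a limit of dimension $d>n/2$, a body of thickness $w$ would have a point with $\det A\le Cw^{2d-n}$. Theorem \ref{thm:example} is proved in Section \ref{s:example} by reflection and an estimate for the profile curve. The existence theorems are deduced in Section \ref{s:existence}.

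\section{Preliminaries}\label{s:prelim}

From now on $M^{n+1}$ is closed and connected, $n\geq2$, and the sectional curvature is nonnegative. We fix $r_0>0$ so small that $10r_0$ is below the injectivity radius, all balls of radius at most $10r_0$ are strongly convex, and on each of them the squared distance from the center is strictly convex. We write $\log_x=\exp_x^{-1}$.

\begin{theorem}[Eschenburg \cite{Es}]\label{thm:esch}
A closed connected strictly convex immersed hypersurface of $M$ is the boundary of an immersed closed ball $\iota:\Omega\to M$, with $\nu$ as outer normal. In particular it is a sphere.
\end{theorem}

Give $\Omega$ the pulled-back metric. Since the boundary is strictly convex, any two points of $\Omega$ are joined by a minimizing Riemannian geodesic. Hence $\iota$ maps every closed ball of radius at most $2r_0$ isometrically onto a convex subset of $M$, and we identify such balls with their images. Moreover $\Omega$ is an Alexandrov space of nonnegative curvature.

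The distance $\rho$ to $\partial\Omega$ is concave \cite{CG}, and smooth off a closed null set. Where it is smooth, $\Hess(-\rho)$ annihilates $\nabla\rho$. Its restriction $S$ to $\nabla\rho^\perp$ satisfies the Riccati inequality $S'\ge S^2$ along the inward normal geodesics, with $S(0)=A$. So if $\det A\ge c>0$ on $\partial\Omega$, then
\begin{equation}\label{eq:riccati}
S>0,\qquad \det S\ge c,\qquad \rho\le c^{-1/n}.
\end{equation}
For the last inequality, note that $A\le 1/\rho(x)$ at a boundary point nearest to $x$.

Let $C$ be a compact convex subset of a ball of radius $2r_0$. By \cite{CG} it is the closure of a totally geodesic submanifold, its relative interior. Put
\[
\nor C=\{(x,\nu):\ x\in\partial C,\ |\nu|=1,\ \langle\nu,\log_xy\rangle\le0\text{ for all }y\in C\}.
\]
For small $t>0$, the map $(x,\nu)\mapsto\exp_x(t\nu)$ is a bi-Lipschitz homeomorphism from $\nor C$ onto the $C^{1,1}$ hypersurface at distance $t$ from $C$, see \cite{Wa}. We orient $\nor C$ accordingly. On the unit tangent bundle consider the $n$-form
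\[
\varkappa_\nu(X_1,\dots,X_n)=\operatorname{vol}(\nu,DX_1,\dots,DX_n),
\]
where $D$ is the connection map. The Gauss curvature measure $\mu(E)$ of a Borel set $E\subset\partial C$ is the integral of $\varkappa$ over the part of $\nor C$ above $E$. This definition is local, so it applies to immersed convex bodies.

\begin{lemma}\label{l:conv}
Let $C_j\to C$ in the Hausdorff metric, where these are compact convex subsets of a ball of radius $2r_0$ and $C$ has interior points.
\begin{itemize}
\item[(a)] Every compact subset of the interior of $C$ lies in $C_j$ for large $j$.
\item[(b)] Near each point of $\partial C$ there are coordinates in which the $C_j$ are epigraphs of uniformly Lipschitz functions $u_j$. These converge uniformly to the function $u$ describing $C$.
\item[(c)] The volumes of $\nor C_j$ are bounded, and $\mu_j\to\mu$ weakly.
\end{itemize}
\end{lemma}

\begin{proof}
A limit of elements of $\nor C_j$ satisfies the defining inequality for $C$. So points of $\partial C_j$ cannot accumulate in the interior of $C$, which gives (a).

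In particular all $C_j$ with large $j$ contain a fixed ball, with center $o$. Then $\langle\nu,\log_xo\rangle\le-c<0$ on $\nor C_j$. Taking the last coordinate direction along $\log_xo$ gives (b).

Fix a small $t>0$. At $\exp_x(t\nu)$, the hypersurface at distance $t$ from $C_j$ is touched on its two sides by the balls of radius $t$ around $x$ and $\exp_x(2t\nu)$. These hypersurfaces are therefore bounded in $C^{1,1}$ and converge in $C^1$. Moving their unit normals back by the geodesic flow, we parametrize the sets $\nor C_j$ by uniformly Lipschitz, uniformly convergent maps. Now (c) follows from the weak continuity of Jacobian minors.
\end{proof}

\section{The Degree of the Regularized Problem}\label{s:degree}

Fix $a\in\{0,1\}$ and $\eps>0$. For a smooth positive function $\psi$ on $M$ we study
\begin{equation}\label{eq:reg}
G(A):=a(\det A)^{-1/n}+\eps\tr A^{-1}=\psi .
\end{equation}
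On positive definite matrices $G$ is convex, strictly decreasing and homogeneous of degree $-1$. Thus $1/G$ is an elliptic curvature function, and \eqref{eq:reg} says that this curvature equals $1/\psi$.

Strictly convex immersed spheres are never multiple covers. Indeed, the quotient would also be a sphere by Theorem \ref{thm:esch}, and $S^n$ is simply connected. So the following case of the degree theory in \cite[Section 2]{RS} applies to them. Let $J$ denote the linearization of $1/G-1/\psi$ under outward normal variations. A solution is \emph{nondegenerate} if $J$ is invertible. Its \emph{signature} is then $(-1)^m$, where $m$ is the number of negative real eigenvalues of $J$, counted with algebraic multiplicity.

\begin{theorem}[Rosenberg--Smith]\label{thm:RS}
Let $M$ be orientable. Consider pairs $(\Sigma,\psi)$, where $\psi>0$ is smooth and $\Sigma$ is an unparametrized strictly convex immersed sphere solving \eqref{eq:reg}. Suppose that the projection $(\Sigma,\psi)\mapsto\psi$ is proper for the $C^\infty$ topologies. Then the functions $\psi$ for which all solutions are nondegenerate are dense, and the sum of the signatures is the same for all of them.
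\end{theorem}

We call this sum the degree of \eqref{eq:reg}.

\subsection{Compactness}

\begin{lemma}\label{l:curv}
Let $\Lambda$ bound $1/\psi$, the $C^2$ norm of $\psi$, and the $C^1$ norm of the curvature tensor of $M$. The principal curvatures of any closed strictly convex solution of \eqref{eq:reg} lie in $[C^{-1},C]$, where $C=C(n,\eps,\Lambda)$. The projection in Theorem \ref{thm:RS} is proper.
\end{lemma}

\begin{proof}
Let $\kappa_1\ge\dots\ge\kappa_n$ be the principal curvatures. The equation gives $\kappa_n\ge\eps/\Lambda$. Put $\delta=a(\det A)^{-1/n}$ and $G^{ij}=-\partial G/\partial A_{ij}$. In a principal frame $G^{ij}$ is diagonal, with $G^{ii}=\delta/(n\kappa_i)+\eps/\kappa_i^2$. Hence
\[
\sum_i G^{ii}\le C,\qquad \sum_i G^{ii}\kappa_i=\psi,\qquad \sum_i G^{ii}\kappa_i^2\le \delta\kappa_1+n\eps .
\]
The Gauss and Codazzi equations give the commutation formula
\[
\nabla_i\nabla_iA_{11}=\nabla_1\nabla_1A_{ii}+\kappa_i\kappa_1^2-\kappa_i^2\kappa_1+O(1+\kappa_1).
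\]
Differentiating \eqref{eq:reg} twice and using the convexity of $G$, we get
\[
\sum_iG^{ii}\nabla_1\nabla_1A_{ii}\ge-\nabla_1\nabla_1\psi\ge-C(1+\kappa_1).
\]
At a maximum point of $\kappa_1$ we have $\nabla_i\nabla_iA_{11}\le0$, and therefore
\[
0\ge(\psi-\delta)\kappa_1^2-C(1+\kappa_1).
\]
The lower bound on $\kappa_n$ implies $\delta\le C\kappa_1^{-1/n}$. Thus $\kappa_1$ is bounded.

By the Gauss equation $\Sigma$ has sectional curvature at least $C^{-2}$, so its intrinsic diameter is bounded. For local graphs, \eqref{eq:reg} is now uniformly elliptic and convex in the second derivatives. The Evans--Krylov and Schauder estimates \cite{GT} bound all derivatives of $A$, and properness follows.
\end{proof}

\subsection{Small solutions}

We compute the degree by a finite dimensional reduction near small spheres, as in \cite{Ye} and \cite[Section 3.3]{RS}. For curves, local degrees are obtained from such a reduction in \cite{Sch}.

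\begin{lemma}\label{l:degree}
If $M$ is orientable, the degree of \eqref{eq:reg} is $-\chi(M)$.
\end{lemma}

\begin{proof}
Choose a Morse function $h$ on $M$ and put $\psi=\lambda G(I)e^{h}$, with $\lambda>0$ small. In the metric $\lambda^{-2}g$ the equation reads $G(A)=G(I)e^h$, and Lemma \ref{l:curv} applies uniformly. So as $\lambda\to0$, rescaled solutions subconverge smoothly to closed strictly convex hypersurfaces of $\R^{n+1}$ on which $G$ is constant. These are round spheres by Alexandrov's theorem \cite{Al}. Consequently, for small $\lambda$ every solution has the form
\[
x(\xi)=\exp_p\big(r(1+w(\xi))\xi\big),\qquad \xi\in T_pM,\quad |\xi|=1,\quad r=\lambda e^{h(p)},
\]
with $w$ small in $C^{2,\alpha}$. By the implicit function theorem there is exactly one such representation in which $w$ is orthogonal to the linear functions of $\xi$.

Let $E(p,w,\lambda)=rG(I)\,(1/G(A)-1/\psi)$. This is a smooth map into $C^{\alpha}$, up to and including $\lambda=0$. In rescaled normal coordinates the metric is Euclidean up to $O(\lambda^2)$, and $rG(I)/\psi(x)=e^{h(p)-h(x)}$. Hence
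\[
E=J_0w+r\langle\nabla h(p),\xi\rangle+O(\lambda^2+\|w\|^2),\qquad J_0=-\tfrac1n(\Delta+n).
\]
The kernel of $J_0$ consists of the linear functions. The component of $E=0$ orthogonal to this kernel has a unique small solution $w=w(p,\lambda)=O(\lambda^2)$. There remains
\begin{equation}\label{eq:reduced}
E(p,w(p,\lambda),\lambda)=r\langle Z_\lambda(p),\xi\rangle,\qquad Z_\lambda=\nabla h+O(\lambda)\ \text{ in }C^1(M).
\end{equation}
So there is one solution near each critical point $p_0$ of $h$, and there are no others.

At such a solution, multiply $J$ by the positive constant for which $J\to J_0$ as $\lambda\to0$. The spectrum of $J_0$ consists of the simple eigenvalue $-1$, the eigenvalue $0$ with multiplicity $n+1$, and positive numbers. The real eigenvalues of $J$ are uniformly bounded below. Therefore $J$ has one simple real eigenvalue near $-1$, a group of $n+1$ eigenvalues near $0$, and no other eigenvalue in $(-\infty,0]$. Let $P$ be the spectral projection of the group.

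Move $p$ with velocity $rv$ in the family $w(p,\lambda)$. The rescaled normal speed is $\varphi_v=\langle v,\xi\rangle+O(\lambda)|v|$. Differentiating \eqref{eq:reduced}, we obtain
\[
J\varphi_v=r^2\big(\langle Hv,\xi\rangle+o(1)|v|\big),\qquad H=\Hess h(p_0).
\]
The map $v\mapsto P\varphi_v$ is an isomorphism onto the range of $P$. In these coordinates $J$ is represented by $r^2(H+o(1))$. Thus the solution is nondegenerate, with signature $-\operatorname{sgn}\det H$. The sum over the critical points of $h$ is $-\chi(M)$.
\end{proof}

\begin{corollary}\label{cor:reg}
If $\chi(M)\ne0$, then for every smooth $\psi>0$ some strictly convex immersed sphere solves \eqref{eq:reg}.
\end{corollary}

\begin{proof}
Passing to the orientation cover if necessary, we may assume that $M$ is orientable. By Theorem \ref{thm:RS} and Lemma \ref{l:degree}, solutions exist for a dense set of functions $\psi$. By properness they exist for all $\psi$.
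\end{proof}

\section{Apriori Estimates}\label{s:apriori}

In this section we assume \eqref{eq:H}. We fix a smooth $f>0$ and put $a=1$ and $\psi=f^{-1/n}$. Let $\Sigma_j$ solve \eqref{eq:reg} with $\eps=\eps_j\to0$, and let $\iota_j:\Omega_j\to M$ be the ball that it bounds. We denote closed balls of $\Omega_j$ by $B_j(x,r)$ and the distance to $\Sigma_j$ by $\rho_j$. Constants are independent of $j$.

Put $K_j=\det A$ and $\sigma_{n-1}=\det A\cdot\tr A^{-1}$. The equation gives
\[
0\le\psi^n-K_j^{-1}\le n\psi^{n-1}\eps_j\tr A^{-1},
\]
and hence
\begin{equation}\label{eq:K}
f\le K_j\le f+C\eps_j\sigma_{n-1}.
\end{equation}
It also gives $\psi\le(1+n\eps_j)/\kappa_n$, so the smallest principal curvature satisfies
\begin{equation}\label{eq:kn}
\kappa_n\le C .
\end{equation}

\subsection{The bodies do not collapse}

\begin{lemma}\label{l:collapse}
Let $x_j,y_j\in\Omega_j$ realize the diameter, and let $V_j=B_j(x_j,r_0)$. Then $w_j:=\max_{V_j}\rho_j$ is bounded away from zero.
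\end{lemma}

\begin{proof}
Otherwise we pass to a subsequence with $w_j\to0$, $x_j\to x$ and $V_j\to V$ in $M$. The limit $V$ is compact and convex, and by Lemma \ref{l:conv}(a) it has no interior points. Its dimension $d$ is therefore at most $n$. By \eqref{eq:H}, either $d\le1$ or $d>n/2$.

\smallskip
\emph{Case 1: $V=\{x\}$, or $V$ is a segment with endpoint $x$.}
Fix a small $s>0$ and a point $q$ at distance $s$ from $x$. If $V$ is a segment, take $q\in V$. The maximum of $d(q,\cdot)$ on $B_j(x_j,s)$ tends to $s$. On the points at distance exactly $s$ from $x_j$, if there are any, this function tends to $0$. So for large $j$ the maximum is a local maximum on $\Omega_j$. It is attained on $\Sigma_j$, where a sphere of radius $s+o(1)$ touches from outside. There $\kappa_n\ge1/(2s)$, which contradicts \eqref{eq:kn} when $s$ is small.

\smallskip
\emph{Case 2: $V$ is a segment and $x$ is not an endpoint.}
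Let $t$ be a smooth function near $V$ that restricts on $V$ to signed arc length from $x$. Choose $\ell>0$ with $[-2\ell,2\ell]\subset t(V)$. Define $\Phi:\Omega_j\to S^1$ by
\[
\Phi=e^{i\pi t/\ell}\ \text{ on }V_j\cap\{|t|\le\ell\},\qquad \Phi=-1\ \text{ elsewhere.}
\]
For large $j$ this map is continuous. Since $\Omega_j$ is a ball, $\Phi=e^{i\pi\tau}$ with $\tau$ continuous and real. As $V_j$ is connected, we may arrange that $\tau=t/\ell$ on $V_j\cap\{|t|\le\ell\}$. Then the zero set of $\tau$ is $V_j\cap\{t=0\}$, which lies within distance $o(1)$ of $x_j$.

Choose $z_j\in V_j$ with $t(z_j)=\pm\ell$, the sign being such that $\tau(z_j)\tau(y_j)\le0$. A shortest path from $y_j$ to $z_j$ meets the zero set of $\tau$. Hence
\[
d(y_j,z_j)\ge d(y_j,x_j)+\ell-o(1)>\diam\Omega_j ,
\]
a contradiction.

\smallskip
\emph{Case 3: $n/2<d\le n$.}
We drop the index on $\rho_j$ and $w_j$, and write $|\cdot|$ for volume. Take $p$ in the relative interior of $V$ with $d(p,x)<r_0$. Take $q_1,\dots,q_d\in V$ at a common small distance $2\ell$ from $p$, in orthonormal directions, and approximate them by points $q_i^j\in V_j$. Fix a small ball $B$ around $p$, compactly contained in the open ball of radius $r_0$ around $x$. We choose it so that, on $B$, we have $d(q_i^j,\cdot)\ge\ell$ and the fields $v_i=\nabla d(q_i^j,\cdot)$ are uniformly linearly independent. Let $B'$ be the concentric ball of half the radius.

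For $q\in V_j$ and $0<s<1$, the contraction $T_{q,s}(z)=\exp_q(s\log_qz)$ maps $V_j$ injectively into itself. Its Jacobian is at least $C^{-1}s^{n+1}$, and also at least $1-C(1-s)$. Contracting towards a point near $p$, and then using the second bound, we find
\[
|V_j\cap B'|\ge c|V_j|,\qquad |V_j\setminus T_{q,1-\theta}V_j|\le C\theta|V_j| .
\]
Let $o\in V_j$ satisfy $\rho(o)=w$. For a fixed small $\theta>0$, the set
\[
W=B'\cap T_{o,1-\theta}V_j\cap\bigcap_{i=1}^dT_{q_i^j,1-\theta}V_j
\]
then has $|W|\ge\frac c2|V_j|$. By concavity, $\rho\ge\theta w$ on $W$.

Through every point of $W$ the geodesic with direction $v_i$ extends inside $V_j$ by at least $\theta\ell$ on both sides. Along it $\rho$ is concave with values in $[0,w]$. Therefore
\begin{equation}\label{eq:slope}
|\partial_{v_i}\rho|\le Cw\quad\text{on }W,
\end{equation}
and the integral of $-\rho''$ over the part of any ray from $q_i^j$ that lies in $W$ is at most $Cw$. Each ray meeting $W$ has an initial segment of length $\ell$ in $V_j$. So these rays fill a solid angle of at most $C|V_j|$. Integration in polar coordinates gives
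\begin{equation}\label{eq:tangential}
\int_W\Hess(-\rho)(v_i,v_i)\le Cw|V_j| .
\end{equation}

Next let $\zeta\ge0$ be a fixed cutoff function, supported in $B$ and equal to $1$ on $B'$. The distribution $-\Delta\rho$ is a nonnegative measure, and $\zeta\rho$ vanishes on $\partial V_j$. Hence
\begin{equation}\label{eq:trace}
\theta w\int_W(-\Delta\rho)\le\int_{V_j}\langle\nabla(\zeta\rho),\nabla\rho\rangle\le C|V_j| .
\end{equation}

By \eqref{eq:tangential} and \eqref{eq:trace} there is a point of $W$ at which $\rho$ is smooth and
\[
\Hess(-\rho)(v_i,v_i)\le Cw\quad(1\le i\le d),\qquad \tr S\le C/w .
\]
Here $S$ is the restriction of $\Hess(-\rho)$ to $\nabla\rho^\perp$, as in \eqref{eq:riccati}. By \eqref{eq:slope}, the projections of $v_1,\dots,v_d$ to $\nabla\rho^\perp$ are still uniformly independent. Projecting does not change the values of $\Hess(-\rho)$. So the positive form $S$ has $d$ eigenvalues at most $Cw$, and its other eigenvalues are at most $C/w$. Together with \eqref{eq:riccati} and \eqref{eq:K} this yields
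\[
\min f\le\det S\le Cw^{2d-n}\to0,
\]
a contradiction.
\end{proof}

\subsection{Limits}

Let $m_j\in\Omega_j$ with $\rho_j(m_j)\ge c>0$. By Gromov's compactness theorem, a subsequence of $(\Omega_j,m_j)$ converges to a complete pointed Alexandrov space $(\Omega,m)$ of nonnegative curvature. We may assume that the $1$-Lipschitz maps $\iota_j$ converge to a map $\iota:\Omega\to M$.

If $z_j\to z$, the convex sets $\iota_j(B_j(z_j,r_0))$ converge to the isometric image of the ball $B(z,r_0)\subset\Omega$. This image has interior points, by the concavity of $\rho_j$ along a shortest path from $z_j$ to $m_j$. Thus $\Omega$ is an immersed convex body, except that it may be noncompact, and Lemma \ref{l:conv} applies near each of its points. Its boundary $\Sigma$ is nonempty, since $\rho_j(m_j)$ is bounded by \eqref{eq:riccati}.

\begin{lemma}\label{l:limit}
The boundary $\Sigma$ solves \eqref{eq:main} in the sense of Alexandrov. It is smooth and strictly convex outside a closed set of area zero.
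\end{lemma}

\begin{proof}
Use the local graphs $u_j\to u$ of Lemma \ref{l:conv}(b). Write $A[v]$ for the shape operator of the graph of $v$, as a symmetric matrix in an orthonormal frame. It depends smoothly on $(x,v,Dv)$, and it is affine and strictly increasing in $D^2v$.

Since $A[u_j]>0$ and $Du_j$ is bounded, we have $D^2u_j\ge-C$. Hence $u$ is semiconvex, $Du_j\to Du$ almost everywhere, and the area measures converge weakly. The volume element of the normal bundle of $\Sigma_j$ is $\prod(1+\kappa_i^2)^{1/2}\,dA$. So $\int\sigma_{n-1}\,dA$ is locally bounded by Lemma \ref{l:conv}(c). Passing to the limit in \eqref{eq:K} gives $\mu=(f\circ\iota)\,dA$.

Let $\det_+$ equal $\det$ on positive semidefinite matrices and $0$ on all others. We claim that $u$ is a viscosity solution of the continuous, degenerate elliptic equation
\[
F[u]:={\det}_+A[u]-f(x,u)=0 .
\]
Let $\varphi$ be smooth, and let $u-\varphi$ have a strict local extremum with value $0$ at $x_0$. Then $u_j-\varphi$ has a local extremum of the same kind at points converging to $x_0$, with values $c_j\to0$.

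For a maximum, $A[\varphi+c_j]\ge A[u_j]>0$ at these points, and \eqref{eq:K} gives $F[\varphi](x_0)\ge0$. For a minimum, either $A[\varphi](x_0)$ is not positive definite and $F[\varphi](x_0)<0$, or $A[u_j]\ge A[\varphi+c_j]>0$ for large $j$. In the latter case
\[
\psi\le\big(\det A[\varphi+c_j]\big)^{-1/n}+\eps_j\tr A[\varphi+c_j]^{-1},
\]
and the limit is $F[\varphi](x_0)\le0$. This proves the claim.

We now use Savin's theorem \cite{Sa}. It concerns degenerate elliptic equations on the unit ball that have the solution $0$ and are $C^2$ and uniformly elliptic near the jets of $0$. It states that viscosity solutions with sufficiently small supremum norm are $C^{2,\alpha}$ on the ball of radius $1/2$. The required smallness depends only on the bounds for the equation.

A semiconvex function is twice differentiable almost everywhere. Let $x_0$ be such a point for $u$, with second order Taylor polynomial $Q$. Then $F[Q](x_0)=0$, and so $A[Q](x_0)>0$. The functions
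\[
u^r(y)=r^{-2}(u-Q)(x_0+ry)
\]
tend to $0$ uniformly on the unit ball as $r\to0$, and they solve rescaled equations $F_r=0$. Near the jets of $0$, the operators $F_r$ converge smoothly to a uniformly elliptic operator that depends only on the Hessian and vanishes at $0$. By the implicit function theorem, $F_r[v_r]=0$ has a smooth solution with zero boundary values, and $v_r\to0$ in $C^5$. For small $r$, Savin's theorem applies to $u^r-v_r$. Hence $u$ is $C^{2,\alpha}$ near $x_0$, and smooth there by Schauder theory.
\end{proof}

\begin{lemma}\label{l:diam}
The diameters of the $\Omega_j$ are bounded.
\end{lemma}

\begin{proof}
Suppose that they tend to infinity along a subsequence. Lemma \ref{l:collapse} gives points $o_j\in B_j(x_j,r_0)$ with $\rho_j(o_j)\ge c>0$. Let $m_j$ be the midpoint of a shortest path from $o_j$ to $y_j$. Concavity gives $\rho_j(m_j)\ge c/2$.

A limit $\Omega$ based at the points $m_j$ contains a line. By the splitting theorem \cite[Theorem 10.5.1]{BBI} it is isometric to a product $\R\times Y$, so a line passes through each of its points. Such a line is mapped by $\iota$ to a geodesic of $M$. This is impossible at a smooth strictly convex boundary point, and there are such points by Lemma \ref{l:limit}.
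\end{proof}

\section{The Product of Two Spheres}\label{s:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Sigma$ be a smooth closed strictly convex hypersurface of $M=S^2\times S^2$ with $\det A\equiv c$. We may assume that it is connected. Let $\iota:\Omega\to M$ be the ball given by Theorem \ref{thm:esch}.

\smallskip
\emph{Step 1: $\Omega$ is embedded in a product of open hemispheres.}
We claim that both components of any geodesic in $\Omega$ have length less than $\pi$. Otherwise there is a geodesic $\gamma:[0,1]\to\Omega$ with a component, say the first, of length exactly $\pi$. Attach a thin collar to $\Omega$, keeping the boundary strictly convex, so that $\gamma$ lies in the interior. Rotating the first component about the axis through its endpoints gives a circle of geodesics of $M$ with the same endpoints.

Consider those geodesics in this circle that lift to paths in $\Omega$ from $\gamma(0)$ to $\gamma(1)$. They form a closed set by compactness. They also form an open set, because a lift cannot touch the strictly convex boundary and the fibers of $\iota$ are discrete. So all of them lift. We obtain a map $S^2\to\Omega$ whose projection to the first factor has degree $\pm1$. Since $\Omega$ is contractible, this is impossible.

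Any two points of $\Omega$ are joined by a geodesic. The claim therefore shows that $\iota$ is injective, and that the projections $P_1,P_2$ of $\Omega$ to the factors are convex and contain no antipodal pair. Hence each $P_i$ lies in an open hemisphere. Let $o_i\in P_i$ be its normalized center of mass.

\smallskip
\emph{Step 2: Symmetry.}
Let $e$ lie on the boundary of an open hemisphere containing $P_1$. The set of such points $e$ is open and nonempty. Let $\phi$ be the longitude about the axis through $\pm e$. We lift $\Omega$ to the universal cover of $(S^2\setminus\{\pm e\})\times S^2$. There $\phi$ is real valued, and all the reflections $\phi\mapsto2\lambda-\phi$ are isometries.

The equation $\det A=c$ is elliptic on strictly convex hypersurfaces. So Alexandrov's reflection method \cite{Al} shows that one of these reflections preserves $\Omega$. It preserves $P_1$ and hence fixes $o_1$. Thus it is the reflection in the great circle through $e$ and $o_1$. As $e$ varies, these reflections generate the stabilizer $O(2)$ of $o_1$. The same argument applies to the second factor. Therefore $\Omega$ is invariant under $O(2)\times O(2)$. By convexity it contains $(o_1,o_2)$ in its interior.

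\smallskip
\emph{Step 3: The profile curve.}
Let $\alpha$ and $\beta$ be signed arc lengths along great circles through $o_1$ and $o_2$. The flat square $|\alpha|,|\beta|<\pi/2$ meets $\Sigma$ orthogonally in a strictly convex curve, symmetric in both axes. In the positive quadrant write its outer normal as $(\cos\theta,\sin\theta)$. Then $\theta$ increases from $0$, where $\beta=0$, to $\pi/2$, where $\alpha=0$.

If $s$ denotes arc length, the principal curvatures of $\Sigma$ are $d\theta/ds$, $\cos\theta\cot\alpha$ and $\sin\theta\cot\beta$. Since $d\beta/ds=\cos\theta$, the equation becomes
\begin{equation}\label{eq:ode}
\sin\theta\cos^2\theta\,d\theta=c\tan\alpha\tan\beta\,d\beta .
\end{equation}
Let $(\alpha_*,\beta_*)$ be the point with $\theta=\pi/4$, and consider the arc $0<\theta\le\pi/4$. Along it $\alpha$ decreases as $\beta$ increases. Integrating \eqref{eq:ode} from $0$, we get $\theta^2\ge c\beta^2\tan\alpha$. Thus $\eta=\pi/2-\alpha$ satisfies
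\[
\sqrt{\tan\eta}\;\frac{d\eta}{d\beta}=\sqrt{\tan\eta}\,\tan\theta\ge\sqrt c\,\beta .
\]
Another integration gives $(\tan\eta)^{3/2}\ge\int_0^\eta\sqrt{\tan t}\,dt\ge\frac12\sqrt c\,\beta^2$. In other words,
\begin{equation}\label{eq:upper}
\tan\alpha\le(4/c)^{1/3}\beta^{-4/3}\qquad\text{for }0<\beta\le\beta_* .
\end{equation}
Insert this into \eqref{eq:ode} and use $\tan\beta\le\beta\tan\beta_*/\beta_*$. We find
\[
\frac15<\int_0^{\pi/4}\sin\theta\cos^2\theta\,d\theta\le\frac32\,4^{1/3}c^{2/3}\beta_*^{-1/3}\tan\beta_* .
\]
The same estimate holds with the two factors exchanged, so
\begin{equation}\label{eq:lower}
\beta_*^{-1/3}\tan\beta_*\ge\tfrac1{12}c^{-2/3},\qquad \alpha_*^{-1/3}\tan\alpha_*\ge\tfrac1{12}c^{-2/3}.
\end{equation}

Now let $c\le10^{-4}$. Since $t^{-1/3}\tan t<2$ on $(0,1]$, \eqref{eq:lower} forces $\alpha_*,\beta_*>1$. Then \eqref{eq:upper} and \eqref{eq:lower} give
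\[
\tfrac1{12}c^{-2/3}\le\tan\alpha_*\le(4/c)^{1/3}.
\]
This means $c\ge1/6912>10^{-4}$, a contradiction.
\end{proof}

\section{Existence Results}\label{s:existence}

\begin{proof}[Proof of Theorem \ref{thm:christoffel}]
Apply Corollary \ref{cor:reg} with $a=0$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:reg} provides solutions $\Sigma_j$ of \eqref{eq:reg} with $a=1$, $\psi=f^{-1/n}$ and $\eps=1/j$. By Lemmas \ref{l:collapse} and \ref{l:diam}, the balls $\Omega_j$ that they bound have inradius bounded below and diameter bounded above. A subsequence therefore converges to a compact immersed convex body $\Omega$. By Lemma \ref{l:limit} its boundary solves \eqref{eq:main} and has the stated regularity.

Finally, $\Omega$ is a noncollapsed limit of compact Alexandrov spaces of nonnegative curvature. By Perelman's stability theorem \cite{Ka} it is homeomorphic to $\Omega_j$ for large $j$, and hence to a ball.
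\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In dimension four we have $n=3$, so \eqref{eq:H} holds trivially. If $\pi_1(M)$ is finite, the universal cover is a closed four-manifold with Euler characteristic $2+b_2>0$. Hence $\chi(M)>0$. Positive curvature implies that $\pi_1(M)$ is finite by Myers' theorem. This proves (a).

On a closed manifold of dimension at least four, a $C^2$-open and dense set of metrics has no totally geodesic submanifolds other than geodesics and open subsets, by Murphy and Wilhelm \cite{MW}; see also \cite{LP}. These metrics satisfy \eqref{eq:H}. Positive curvature is a $C^2$-open condition, so (b) follows.
\end{proof}

\end{document}
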